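\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\innerp}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}


\begin{document}
\title[Stable Recovery from Phaseless Measurements]{A Short Proof of Stable Recovery from Phaseless Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Wang and Xu proved that $\ell_1$ minimization stably recovers an approximately sparse real signal from phaseless measurements when the measurement matrix has the strong RIP. We give a short, self-contained proof, with the same hypothesis and with constants that are no larger. It needs neither the sparse representation of a polytope nor the quadratic identity behind the original argument. Instead we minimize one penalized quadratic function over sparse vectors. Expanding a square shows that the sparsity constraint is inactive, and the error bound follows from the first-order conditions.
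\end{abstract}

\maketitle

\section{Introduction}

Let $x_0\in\R^N$ be close to a $k$-sparse vector, and suppose that it is observed only through the magnitudes
\[
\abs{Ax_0}:=\bigl(\abs{\innerp{a_1,x_0}},\ldots,\abs{\innerp{a_m,x_0}}\bigr)^\top,
\qquad A:=[a_1,\ldots,a_m]^\top\in\R^{m\times N}.
\]
The task in \emph{compressive phase retrieval} is to find $x_0$ up to sign. Allowing a misfit $\epsilon\ge0$ leads to the program
\begin{equation}\label{eq:P}
\min\|x\|_1\quad\text{subject to}\quad\bigl\|\abs{Ax}-\abs{Ax_0}\bigr\|_2\le\epsilon .
\end{equation}
Voroninski and Xu \cite{VX} introduced the strong restricted isometry property (S-RIP) for the noiseless, exactly sparse case, and verified it for Gaussian matrices with $m=\mathcal O(k\log(N/k))$ rows. The main theorem of Gao, Wang and Xu \cite[Theorem 3.1]{GWX} says that, under the S-RIP, every solution $\hat x$ of \eqref{eq:P} obeys
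\[
\min_{\pm}\|\hat x\pm x_0\|_2\le c_1\epsilon+c_2\frac{2\sigma_k(x_0)_1}{\sqrt k}.
\]
Here $\sigma_k(x_0)_1$ is the $\ell_1$ distance from $x_0$ to the $k$-sparse vectors, and $c_1,c_2$ are explicit. Our purpose is to prove this theorem more simply.

The signs are easily removed by keeping half of the rows. The difficulty is the linear problem that remains, which must be handled up to the threshold $\delta_{tk}<\sqrt{(t-1)/t}$ of Cai and Zhang \cite{CZ}. The proof in \cite{GWX} follows theirs. It splits the tail of the error into large and small entries, and writes the small part as a convex combination of sparse vectors by a polytope lemma, itself proved by induction \cite{CZ,XX}. These vectors are inserted into a weighted quadratic identity with the tuned parameter $\sqrt{t(t-1)}-(t-1)$. A quadratic inequality is then solved, and a separate lemma on power sums finishes the estimate. Ranjan and Vidyasagar \cite{RV}, keeping the same parameter, streamlined the linear theory by deriving a robust null space property at this threshold. More recently R.~Y.~Zhang \cite{Z} reached the threshold for the Lasso through a related head--tail estimate (see Remark \ref{rem:constants}).

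We also pass through a robust null space property, but we prove it without any of the steps just listed. The tail of the error is never decomposed. We construct a single vector in the row space of the matrix that has prescribed entries on $k$ coordinates and is uniformly small elsewhere, and we pair it with the error. This vector is read off from the first-order conditions of an auxiliary minimization.

The ingredients have precedents. Such vectors are known as dual certificates, and Cand\`es and Tao \cite{CT} built them by an infinite iteration under a different restricted isometry condition. Bounding the support of a Lasso solution through its optimality conditions is a familiar device \cite{ZH,BRT,F}. So is the observation that an inactive cap on sparsity or rank can be dropped; see the discussion in \cite{Z}. What we contribute is that these ideas give the sharp threshold in a few lines, an argument we have not seen elsewhere.

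\section{Auxiliary Results}

Fix an integer $1\le k\le N$. For $T\subseteq\{1,\ldots,N\}$, the vector $x_T$ agrees with $x$ on $T$ and is zero elsewhere. For $I\subseteq\{1,\ldots,m\}$, the matrix $A_I$ consists of the rows of $A$ indexed by $I$. A real matrix $B$ with $N$ columns has the \emph{restricted isometry property (RIP) of order $n$ with constant $\delta\in[0,1)$} if
\[
(1-\delta)\|x\|_2^2\le\|Bx\|_2^2\le(1+\delta)\|x\|_2^2
\]
whenever $x$ is $n$-sparse, that is, has at most $n$ nonzero entries. As in \cite{CZ,GWX}, an order that is not an integer is rounded up, both here and in the next definition.

\begin{definition}[S-RIP \cite{VX}]
The matrix $A\in\R^{m\times N}$ has the \emph{S-RIP of order $n$ with bounds $\theta_-,\theta_+\in(0,2)$} if
\[
\theta_-\|x\|_2^2\le\|A_Ix\|_2^2\le\theta_+\|x\|_2^2
\]
whenever $x$ is $n$-sparse and $\abs I\ge m/2$.
\end{definition}

We need only one lemma, a robust null space inequality in the sense of \cite[Chapter 4]{FR}. It is proved in Section \ref{sec:proof}.

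\begin{lemma}\label{lem:main}
Let $s\ge1$ be an integer, and let $B$ have the RIP of order $k+s$ with constant $\delta\in[0,1)$. Then for every $h\in\R^N$ and every $T$ with $\abs T\le k$,
\[
\|h_T\|_2\le\frac{\|Bh\|_2}{\sqrt{1-\delta}}+\frac{\delta}{\sqrt{(1-\delta^2)s}}\,\|h_{T^c}\|_1 .
\]
\end{lemma}

\begin{remark}\label{rem:constants}
For $s=(t-1)k$ the last coefficient is $\rho/\sqrt k$, where
\begin{equation}\label{eq:rho}
\rho:=\frac{\delta}{\sqrt{(1-\delta^2)(t-1)}}.
\end{equation}
We have $\rho<1$ exactly when $\delta<\sqrt{(t-1)/t}$, which explains the threshold. The factor $\rho$ already appears in \cite[Section III]{Z} for $t\ge4/3$, with the noise coefficient $2/((1-\delta)\sqrt{1+\delta})$ in place of our smaller $1/\sqrt{1-\delta}$. Our comparison with that preprint concerns its stated constants only.
\end{remark}

\section{Stable Recovery in Real Phase Retrieval}

Since $2\theta-\theta^2=1-(1-\theta)^2$, the hypothesis
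\begin{equation}\label{eq:t}
t\ge\max\Bigl\{\frac1{2\theta_--\theta_-^2},\ \frac1{2\theta_+-\theta_+^2}\Bigr\}
\end{equation}
of \cite{GWX} amounts to
\[
\delta:=\max\{1-\theta_-,\ \theta_+-1\}\le\sqrt{(t-1)/t}.
\]
With $\gamma:=\delta\sqrt{t/(t-1)}$ and $D:=\sqrt{t(t-1)}-\delta t$, the constants of that paper are
\begin{equation}\label{eq:c}
c_1=\frac{\sqrt{2(1+\delta)}}{1-\gamma},\qquad
c_2=\frac{\sqrt2\,\delta+\sqrt{D\delta}}{D}+1 .
\end{equation}
If $\delta=\sqrt{(t-1)/t}$, these formulas divide by zero and the estimate asserts nothing, here or in \cite{GWX}. We read its right-hand side as $+\infty$ in that case.

\begin{theorem}[Gao, Wang and Xu \cite{GWX}]\label{th:main}
Let $A\in\R^{m\times N}$ have the S-RIP of order $tk$ with bounds $\theta_-,\theta_+\in(0,2)$, where $t$ satisfies \eqref{eq:t}. Then for all $x_0\in\R^N$ and $\epsilon\ge0$, every solution $\hat x$ of \eqref{eq:P} obeys
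\[
\min\{\|\hat x-x_0\|_2,\|\hat x+x_0\|_2\}\le c_1\epsilon+c_2\frac{2\sigma_k(x_0)_1}{\sqrt k}.
\]
\end{theorem}

\begin{proof}
We may assume $\delta<\sqrt{(t-1)/t}$, so that $t>1$ and $\gamma<1$.

We remove the signs as in \cite{VX,GWX}. For each $j$, the number $\bigl|\abs{\innerp{a_j,\hat x}}-\abs{\innerp{a_j,x_0}}\bigr|$ equals $\abs{\innerp{a_j,\hat x-x_0}}$ or $\abs{\innerp{a_j,\hat x+x_0}}$. After replacing $\hat x$ by $-\hat x$ if necessary, the first alternative holds on a set $I$ with $\abs I\ge m/2$. Thus $h:=\hat x-x_0$ satisfies $\|A_Ih\|_2\le\epsilon$, and $A_I$ has the RIP of order $\lceil tk\rceil$ with constant $\delta$.

Next comes the usual cone inequality (cf.\ \cite{CRT}). Let $T_0$ and $T$ index $k$ entries of largest magnitude of $x_0$ and of $h$, respectively. Put $z:=\|h_T\|_2$ and $R:=2\sigma_k(x_0)_1/\sqrt k$. Since $x_0$ is feasible, the triangle inequality on $T_0$ and on $T_0^c$ gives
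\[
0\ge\|x_0+h\|_1-\|x_0\|_1\ge\|h\|_1-2\|h_{T_0}\|_1-2\sigma_k(x_0)_1 .
\]
As $\|h_{T_0}\|_1\le\|h_T\|_1\le\sqrt k\,z$, it follows that $\|h_{T^c}\|_1\le\sqrt k\,(z+R)$. Also $\|h_{T^c}\|_\infty\le z/\sqrt k$, and hence
\[
\|h\|_2^2\le z^2+z(z+R)\le(\sqrt2\,z+R)^2 .
\]

Apply Lemma \ref{lem:main} with $B=A_I$ and $s=\lceil tk\rceil-k\ge(t-1)k$. It gives $z\le\epsilon/\sqrt{1-\delta}+\rho(z+R)$, with $\rho<1$ as in \eqref{eq:rho}. Therefore
\begin{equation}\label{eq:better}
\|h\|_2\le\frac{\sqrt2}{(1-\rho)\sqrt{1-\delta}}\,\epsilon+\Bigl(\frac{\sqrt2\,\rho}{1-\rho}+1\Bigr)R .
\end{equation}

This proves stability, and it remains to compare the coefficients with \eqref{eq:c}. The identity $(1-\delta^2)(1-\rho^2)=1-\gamma^2$ shows that $\rho\le\gamma$, and then that $(1-\delta^2)(1-\rho)\ge1-\gamma$. So the first coefficient is at most $\sqrt{1-\delta^2}\,c_1\le c_1$. The same identity gives
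\[
\rho^2\le\frac{\rho^2}{1-\rho^2}=\frac{\delta^2}{(t-1)(1-\gamma^2)}=\frac{\gamma}{1+\gamma}\cdot\frac\delta D\le\frac{\delta}{2D},
\]
and so
\[
\frac{\rho}{1-\rho}=\frac{2\rho^2}{1-\rho^2}+\frac{\rho}{1+\rho}\le\frac\delta D+\sqrt{\frac{\delta}{2D}}=\frac{c_2-1}{\sqrt2}.
\]
Thus the second coefficient is at most $c_2$.
\end{proof}

\begin{remark}
The proof uses $\delta$ only as an RIP constant of the one matrix $A_I$. The theorem therefore also holds when $\delta$ in \eqref{eq:c} is taken to be the smallest such constant. Moreover, if $\hat x$ is merely feasible and $\|\hat x\|_1\le\|x_0\|_1+\eta$ with $\eta\ge0$, the proof applies with $R=(2\sigma_k(x_0)_1+\eta)/\sqrt k$. This covers the approximate minimizers of \cite[Lemma 2.1]{GWX}.
\end{remark}

\section{Appendix: Proof of Lemma \ref{lem:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We may assume $h_T\ne0$. Set $g:=h_T/\|h_T\|_2$ and $\omega:=\delta/\sqrt{(1-\delta^2)s}$. Let $v$ minimize
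\[
F(x):=\tfrac12\|Bx\|_2^2-\innerp{g,x}+\omega\|x_{T^c}\|_1
\]
over all $x$ with at most $s$ nonzero entries outside $T$. A minimizer exists because this set is closed and $F(x)\ge\frac{1-\delta}2\|x\|_2^2-\|x\|_2$ on it. Write
\[
y:=B^\top Bv,\qquad J:=\supp(v)\setminus T,\qquad U:=T\cup J .
\]
The coordinates of $v$ in $U$ can be varied without violating the constraint. The corresponding partial derivatives of $F$ exist at $v$, so they vanish:
\begin{equation}\label{eq:first}
y_T=g,\qquad y_j=-\omega\sign(v_j)\quad(j\in J).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\|Bv\|_2^2=\innerp{y_U,v}=\innerp{g,v}-\omega\|v_J\|_1\le\|v_T\|_2 .
\end{equation}
Since $\|v_T\|_2\le\|v\|_2\le\|Bv\|_2/\sqrt{1-\delta}$, we get $\|Bv\|_2\le1/\sqrt{1-\delta}$.

We claim that $\abs J<s$. Suppose that $\abs J=s$. Then $\|y_U\|_2^2=1+s\omega^2=1/(1-\delta^2)$ by \eqref{eq:first}, and $\innerp{y_U,v}<\|v\|_2$ by \eqref{eq:energy}, because $v_J\ne0$. By the RIP, the symmetric $U\times U$ block of $B^\top B-\mathrm{Id}$ has its eigenvalues in $[-\delta,\delta]$, so $\|y_U-v\|_2\le\delta\|v\|_2$. Hence
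\begin{align*}
0\ge\|y_U-v\|_2^2-\delta^2\|v\|_2^2
&>\frac1{1-\delta^2}-2\|v\|_2+(1-\delta^2)\|v\|_2^2\\
&=\frac{\bigl(1-(1-\delta^2)\|v\|_2\bigr)^2}{1-\delta^2},
\end{align*}
which is impossible. This proves the claim.

Consequently any single coordinate $j\notin U$ can be varied as well. With $e_j$ the $j$th standard basis vector, for all $\lambda\in\R$ we have
\[
0\le F(v+\lambda e_j)-F(v)=\lambda y_j+\omega\abs\lambda+\tfrac12\lambda^2\|Be_j\|_2^2 .
\]
Dividing by $\abs\lambda$ and letting $\lambda\to0$ from either side gives $\abs{y_j}\le\omega$. Together with \eqref{eq:first}, this shows that $\|y_{T^c}\|_\infty\le\omega$. Finally,
\[
\|h_T\|_2=\innerp{y_T,h}=\innerp{Bv,Bh}-\innerp{y_{T^c},h}
\le\frac{\|Bh\|_2}{\sqrt{1-\delta}}+\omega\|h_{T^c}\|_1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRT} P. J. Bickel, Y. Ritov and A. B. Tsybakov, Simultaneous analysis of Lasso and Dantzig selector, \emph{Ann. Statist.} 37 (2009), 1705--1732.

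\bibitem{CZ} T. T. Cai and A. Zhang, Sparse representation of a polytope and recovery of sparse signals and low-rank matrices, \emph{IEEE Trans. Inform. Theory} 60 (2014), 122--132; arXiv:1306.1154.

\bibitem{CRT} E. J. Cand\`es, J. Romberg and T. Tao, Stable signal recovery from incomplete and inaccurate measurements, \emph{Comm. Pure Appl. Math.} 59 (2006), 1207--1223.

\bibitem{CT} E. J. Cand\`es and T. Tao, Decoding by linear programming, \emph{IEEE Trans. Inform. Theory} 51 (2005), 4203--4215.

\bibitem{F} S. Foucart, The sparsity of LASSO-type minimizers, arXiv:2209.04986 (2022).

\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{GWX} B. Gao, Y. Wang and Z. Xu, Stable signal recovery from phaseless measurements, arXiv:1504.01085 (2015).

\bibitem{RV} S. Ranjan and M. Vidyasagar, Tight performance bounds for compressed sensing with conventional and group sparsity, arXiv:1606.05889 (2016).

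\bibitem{VX} V. Voroninski and Z. Xu, A strong restricted isometry property, with an application to phaseless compressed sensing, arXiv:1404.3811 (2014).

\bibitem{XX} G. Xu and Z. Xu, On the $\ell_1$-norm invariant convex $k$-sparse decomposition of signals, arXiv:1305.6021 (2013).

\bibitem{ZH} C.-H. Zhang and J. Huang, The sparsity and bias of the Lasso selection in high-dimensional linear regression, \emph{Ann. Statist.} 36 (2008), 1567--1594.

\bibitem{Z} R. Y. Zhang, Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO, arXiv:2608.29018 (2026).

\end{thebibliography}

\end{document}
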